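\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\card}{\mathrm{Card}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\pb}{{\bar p}}
\newcommand{\Ball}{{\boldsymbol\Theta}_{p,q}^s(M)}

\title{A Short Proof of the Minimax Theorem\\ for Stein Block Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Chesneau, Fadili and Starck on the risk of Stein block thresholding in any dimension, under their general noise assumptions. It rests on an exact identity: for every realization of the noise, the loss of the James--Stein rule on a block is a convex combination of the signal energy and of the noise energy minus the squared threshold. This replaces the usual analysis of kept and killed blocks, and of small and large noise. The risk is then bounded by two geometric series, in one computation that covers all cases of the theorem. The same argument needs a weaker noise assumption, gives a smaller logarithmic factor for $p<2$, and reaches the Gaussian threshold $4.50524\ldots$ without Stein's risk formula.
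\end{abstract}

\section{Introduction}

Suppose that an unknown function $f:[0,1]^d\to\mathbb{R}$ is observed in noise on a regular grid:
\[
Y_{\bf i}=f({\bf i}/n)+\epsilon_{\bf i},\qquad {\bf i}\in\{1,\dots,n\}^d .
\]
Stein block thresholding (BlockJS) expands the data in a basis or a frame, such as wavelets or curvelets, and groups the coefficients into blocks of size of order $\log n$. Each block $u$ is replaced by
\begin{equation}\label{js}
cu,\qquad c=\left(1-t^2/\|u\|^2\right)_+ .
\end{equation}
Here $t>0$ is a threshold, $\|\cdot\|$ is the Euclidean norm, $x_+=\max(x,0)$, and $c=0$ when $u=0$. Our subject is the rate at which the quadratic risk of this procedure tends to zero.

\subsection{The one-dimensional case}
Donoho and Johnstone \cite{DJ} analyzed term-by-term thresholding in Gaussian noise through an oracle inequality, which compares the risk with the signal energy truncated at the noise level. Cai \cite{Cai} introduced BlockJS, proved an oracle inequality for it from Stein's unbiased risk formula, and deduced its rates over Besov bodies. The threshold constant $4.50524\ldots$ is due to him; see also \cite{CS}.

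For general noise, Stein's formula is not available. The customary substitute, found in \cite{DeJu,DJKP}, is to bound the loss separately on several events, according to the size of the observation or of the noise relative to the threshold.

\subsection{The multi-dimensional case}
Chesneau, Fadili and Starck \cite[Theorem 3.1]{CFS} obtained rates for BlockJS in any dimension, over coefficient spaces modeled on those of \cite{BN}. Their noise need not be Gaussian or independent. They studied deconvolution in \cite{CFS2}, and their theorem is the main tool for the upper bound in \cite{NCFS}.

The proof in \cite{CFS} has two parts. The first is a deterministic inequality for \eqref{js}, established on four events: the block is kept or killed, and the norm of the noise is above or below $t/2$. The second is a summation over scales. There the cases $p\ge2$ and $p<2$, where $p$ is the sparsity index of the space, have different cut-off scales and different tail estimates, and for $p<2$ the main term is split into three further sums. The constant $4.50524\ldots$ is obtained separately, by repeating the argument with a Gaussian inequality quoted from \cite{CS}.

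We know of no shorter published proof of this theorem. The most economical counterpart of its first part that we know is due to Klopp and Noskov \cite[Lemma C.1]{KN}. It concerns block soft thresholding, and keeps only the distinction between noise above and below $t/2$.

\subsection{Contributions}
We prove \cite[Theorem 3.1]{CFS} in full, and simplify both parts of the argument.

\begin{itemize}
\item \emph{An identity replaces the events.} If $u=v+w$, with signal $v$ and noise $w$, the rule \eqref{js} satisfies
\[
\|cu-v\|^2=(1-c)\,\|v\|^2+c\left(\|w\|^2-t^2\right).
\]
A pathwise oracle inequality follows in two lines. It compares the noise with $t$ itself, rather than $t/2$, so the Gaussian case needs no second oracle inequality.
\item \emph{One summation replaces the cases.} The risk at scale $j$ is bounded by an increasing and by a decreasing geometric sequence. The latter covers $p\ge2$ and $p<2$ together, and also covers the fine scales that the estimator discards. We cut the sum once, where the two sequences meet.
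\end{itemize}

The identity is a specialization of the classical formula for the norm of a convex combination (Stewart's theorem in geometry). We have not seen it used to analyze BlockJS. The other ingredients are standard. The shape of the oracle inequality follows \cite{DJ,Cai,CFS}, and bounding a minimum by a geometric mean before summing over scales is a familiar device; compare \cite{DeJu,DJKP,CFS}. No result of these papers is used in our proofs.

\subsection{Organization of the paper}
Section \ref{multi} describes the setting and states the theorem, followed by its consequence for Gaussian noise. Section \ref{conclusion} concludes. All proofs are in the appendix; that of the theorem consists of Sections \ref{pthm} and \ref{plem}.

\section{The multi-dimensional BlockJS}\label{multi}
The setting and the notation are those of \cite{CFS}.

\subsection{The sequence model}
Fix $d\in\mathbb{N}^*$, $r\in[1,d]$, $c_*\ge1$, $\upsilon\in[0,1]$ and $\mu_1,\dots,\mu_d>0$. The subbands and the positions at scale $j\ge 0$ are indexed by
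\[
B_j=\{1,\dots,\lfloor c_*2^{\upsilon j}\rfloor\},\qquad
D_j=\prod_{i=1}^d\{0,\dots,\lfloor2^{\mu_ij}\rfloor-1\}.
\]
With $J=\lfloor\log_2n\rfloor$, the observations are
\begin{equation}\label{model}
y_{j,\ell,\bk}=\theta_{j,\ell,\bk}+n^{-r/2}z_{j,\ell,\bk},
\qquad 0\le j\le J,\quad \ell\in B_j,\quad \bk\in D_j,
\end{equation}
where $\theta$ is unknown and the $z_{j,\ell,\bk}$ are random variables.

\subsubsection{Assumptions on the noise sequence}
Fix $\delta\ge0$ and $\lambda_*>0$. Put $d_*=\sum_i\mu_i$, $\mu=\min_i\mu_i$ and
\[
\gamma=d_*+\delta+\upsilon,\quad
L=\lfloor(r\log n)^{1/d}\rfloor,\quad
j_0=\lfloor\mu^{-1}\log_2L\rfloor,\quad
J_*=\lfloor(r/\gamma)\log_2n\rfloor .
\]
The blocks at a scale $j\ge j_0$ are the nonempty sets
\[
U_{j,\bK}=D_j\cap\prod_{i=1}^d\{(K_i-1)L,\dots,K_iL-1\},
\]
and $\mathcal{A}_j$ is the set of their indices $\bK$. Since $2^{\mu_ij}\ge2^{-\mu}L$ for $j\ge j_0$,
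\begin{equation}\label{count}
\card(\mathcal{A}_j)\le\prod_{i=1}^d\left(2^{\mu_ij}L^{-1}+1\right)\le(1+2^\mu)^d\,2^{jd_*}L^{-d}.
\end{equation}
Write $Z_{j,\ell,\bK}=\sum_{\bk\in U_{j,\bK}}z_{j,\ell,\bk}^2$ for the noise energy of a block. The assumptions are that, for constants $Q_1,Q_2$ not depending on $n$,
\begin{align}
&\sum_{\bk\in D_j}\E\left(z_{j,\ell,\bk}^2\right)\le Q_12^{j(d_*+\delta)}
\qquad\text{for all }0\le j\le J,\ \ell\in B_j,\tag{A1}\\
&\sum_{j=j_0}^{J_*}\sum_{\ell\in B_j}\sum_{\bK\in\mathcal{A}_j}
\E\left(Z_{j,\ell,\bK}\mathbf{1}_{\{Z_{j,\ell,\bK}>\lambda_*2^{\delta j}L^d/4\}}\right)\le Q_2.\tag{A2}
\end{align}
We use (A2) only through its immediate consequence $\Delta_n\le Q_2$, where
\[
\Delta_n=\sum_{j=j_0}^{J_*}\sum_{\ell\in B_j}\sum_{\bK\in\mathcal{A}_j}
\E\left[\left(Z_{j,\ell,\bK}-\lambda_*2^{\delta j}L^d\right)_+\right].
\]

\subsection{The smoothness space}
Let $s>0$, $0<p,q\le\infty$ and $M>0$. The ball $\Ball$ consists of the sequences $\theta$ such that
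\begin{equation}\label{ball}
\Big(\sum_{j\ge0}\sum_{\ell\in B_j}a_{j,\ell}^q\Big)^{1/q}\le M,
\qquad
a_{j,\ell}=2^{j(s+d_*/2-d_*/p)}\Big(\sum_{\bk\in D_j}|\theta_{j,\ell,\bk}|^p\Big)^{1/p},
\end{equation}
with suprema for infinite exponents. The risk of an estimator $\widehat\theta$ is
\[
R(\widehat\theta,\theta)=\sum_{j\ge0}\sum_{\ell\in B_j}\sum_{\bk\in D_j}
\E\left[(\widehat\theta_{j,\ell,\bk}-\theta_{j,\ell,\bk})^2\right].
\]

\subsection{Multi-dimensional block estimator}
Set $t_j^2=\lambda_*L^dn^{-r}2^{\delta j}$. The BlockJS estimator is
\begin{equation}\label{est}
\widehat\theta^*_{j,\ell,\bk}=
\begin{cases}
y_{j,\ell,\bk}, & j<j_0,\\[2pt]
y_{j,\ell,\bk}\Big(1-t_j^2\big/\sum_{\bk'\in U_{j,\bK}}y_{j,\ell,\bk'}^2\Big)_+, & j_0\le j\le J_*,\ \bk\in U_{j,\bK},\\[2pt]
0, & j>J_*.
\end{cases}
\end{equation}

\begin{remark}[Two conventions]
In \cite{CFS}, only complete cubes are listed as blocks, and they are treated as covering $D_j$. When they do cover it, our definitions coincide with theirs. Otherwise their estimator is undefined at the leftover positions, and we have included the truncated cubes in both \eqref{est} and (A2). The proof is unchanged if one keeps only complete cubes and omits the leftover positions from the risk.

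Also, here as in \cite{CFS}, the estimator presupposes observations up to scale $J_*$. This is automatic when $r\le\gamma$, as for wavelets and curvelets. Otherwise \eqref{model} is understood to extend to that scale.
\end{remark}

\subsection{Minimax theorem}
The bound \eqref{rates} below contains both assertions of \cite[Theorem 3.1]{CFS}. The bound \eqref{sharp} is what the proof actually gives.

\begin{theorem}\label{main}
In the model \eqref{model}, assume {\rm(A1)} and {\rm(A2)}. Suppose that
\begin{itemize}
\item[\rm(i)] $q\le p\wedge2$, or $\upsilon=0$;
\item[\rm(ii)] if $p<2$, then $sp>d_*\vee(1-p/2)\gamma$.
\end{itemize}
Then, for some constant $C$ and all large $n$,
\begin{equation}\label{rates}
\sup_{\theta\in\Ball}R(\widehat\theta^*,\theta)\le C
\begin{cases}
n^{-2sr/(2s+\gamma)}, & p\ge2,\\
(\log n/n)^{2sr/(2s+\gamma)}, & p<2.
\end{cases}
\end{equation}
More precisely, and without assuming {\rm(A2)}, every $\theta\in\Ball$ satisfies
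\begin{equation}\label{sharp}
R(\widehat\theta^*,\theta)\le Cn^{-2sr/(2s+\gamma)}(\log n)^\kappa+2n^{-r}\Delta_n,
\qquad \kappa=\frac{(2/p-1)_+\,\gamma}{2s+\gamma}.
\end{equation}
\end{theorem}

For $p<2$, the exponent $\kappa$ is strictly smaller than that of the logarithm in \eqref{rates}. For one-dimensional wavelets, where $r=\gamma=1$, it equals the exponent $(2-p)/(p(2s+1))$ of \cite{Cai}.

\subsection{On the choice of the threshold}
For Gaussian noise, a Chernoff bound on $\Delta_n$ is all that remains to be supplied. Let $\lambda_0=4.50524\ldots$ be the solution larger than $1$ of $\lambda-\log\lambda=3$.

\begin{proposition}\label{gauss}
Assume {\rm(A1)}, {\rm(i)} and {\rm(ii)}. Suppose that each noise block $(z_{j,\ell,\bk})_{\bk\in U_{j,\bK}}$ is a centered Gaussian vector whose covariance matrix has eigenvalues at most $\sigma^22^{\delta j}$, for a fixed $\sigma>0$. If $\lambda_*\ge\lambda_0\sigma^2$, then for large $n$
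\[
\sup_{\theta\in\Ball}R(\widehat\theta^*,\theta)\le Cn^{-2sr/(2s+\gamma)}(\log n)^\kappa .
\]
\end{proposition}

This contains the risk bounds of both Propositions 3.1 and 3.2 of \cite{CFS}. The first treats correlated noise, with $\sigma^2=Q_4$ in the notation used there, and takes a threshold larger than $8\sigma^2$. The second treats white noise, with $\sigma=1$, $\delta=0$ and $\lambda_*=\lambda_0$.

\section{Conclusion}\label{conclusion}
The rates of multi-dimensional BlockJS follow from one Euclidean identity, H\"older's inequality and two geometric series. At the thresholded scales, the law of the noise enters only through the expected excess energy $\Delta_n$. To treat a new noise model satisfying (A1), it is therefore enough to show that $\Delta_n=O(n^{r\gamma/(2s+\gamma)})$. Like the theorem of \cite{CFS}, our statements are upper bounds, and we have not addressed matching lower bounds.

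\appendix
\section*{Appendix: Proofs}
Constants $C$ may depend on the fixed parameters, but not on $n$, $j$ or $\theta$. Throughout, $n$ is large.

\section{Proof of Theorem \ref{main}}\label{pthm}
We use the following lemma, proved in Section \ref{plem}.

\begin{lemma}\label{lem}
Let $v,w\in\mathbb{R}^m$, $u=v+w$, $t>0$, and let $c$ be as in \eqref{js}. Then
\[
\|cu-v\|^2\le\min\left(\|v\|^2,4t^2\right)+2\left(\|w\|^2-t^2\right)_+ .
\]
\end{lemma}

Fix $\theta\in\Ball$ and let $R_j$ be the contribution of scale $j$ to $R(\widehat\theta^*,\theta)$. Applying the lemma to each block and taking expectations gives
\begin{equation}\label{oracle}
R_j\le N_j+\sum_{\ell\in B_j}\sum_{\bK\in\mathcal{A}_j}
\min\Big(\sum_{\bk\in U_{j,\bK}}\theta_{j,\ell,\bk}^2,\ 4t_j^2\Big),\qquad j_0\le j\le J_*,
\end{equation}
where the noise terms $N_j\ge0$ add up to $2n^{-r}\Delta_n$. Set $N_j=0$ at all other scales.

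Put $\pb=p\wedge2$ and $\alpha=1-\pb/2$, and define, for real $j$,
\[
V_j=n^{-r}2^{j\gamma},\qquad W_j=(L^dV_j)^\alpha\,2^{-js\pb}.
\]

\medskip\noindent{\bf The increasing bound: $R_j\le N_j+CV_j$ for $j\le J_*$.}
For $j<j_0$, (A1) gives $R_j\le c_*Q_1V_j$. For $j\ge j_0$, the sum in \eqref{oracle} is at most $4t_j^2\,\card(B_j)\card(\mathcal{A}_j)$, which is at most $CV_j$ by \eqref{count}.

\medskip\noindent{\bf The decreasing bound: $R_j\le N_j+CW_j$ for $j\ge j_0$.}
Since $\card(D_j)\le2^{jd_*}$, H\"older's inequality gives
\begin{equation}\label{level}
\sum_{\ell,\bk}|\theta_{j,\ell,\bk}|^\pb
\le2^{j(\alpha d_*-s\pb)}\sum_{\ell\in B_j}a_{j,\ell}^\pb
\le c_*M^\pb\,2^{j(\alpha d_*-s\pb)}.
\end{equation}
The last step uses \eqref{ball} and (i): either $q\le\pb$, or there are at most $c_*$ subbands. With $h_j=L^dV_j2^{-jd_*}$, it is therefore enough to check that
\begin{equation}\label{interp}
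R_j\le N_j+Ch_j^\alpha\sum_{\ell,\bk}|\theta_{j,\ell,\bk}|^\pb .
\end{equation}
For $j\le J_*$ this follows from \eqref{oracle}, because $t_j^2\le\lambda_*h_j$ and, for any vector $v$,
\[
\min\left(\|v\|^2,4t_j^2\right)\le(4t_j^2)^\alpha\|v\|^\pb\le(4t_j^2)^\alpha\sum_i|v_i|^\pb .
\]
For $j>J_*$ we have $R_j=\sum_{\ell,\bk}(\theta_{j,\ell,\bk}^2)^\alpha|\theta_{j,\ell,\bk}|^\pb$, so there is nothing to prove if $\alpha=0$. If $\alpha>0$, then \eqref{ball}, $sp>d_*$ and $V_j\ge1$ give $\theta_{j,\ell,\bk}^2\le M^22^{-jd_*}\le M^2h_j$, and \eqref{interp} follows.

\medskip\noindent{\bf Summation.}
The sequence $V_j$ is geometric with ratio $2^\gamma>1$. The sequence $W_j$ is geometric with ratio $2^{\alpha\gamma-s\pb}$, which is less than $1$ by (ii) and $s>0$. They are equal at the real number $x$ defined by
\[
2^{x(2s+\gamma)}=n^rL^{d(2/\pb-1)} .
\]
Since $j_0=O(\log\log n)$ and $x\sim r(2s+\gamma)^{-1}\log_2n$, we have $j_0\le x\le J_*$. Hence
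\[
R(\widehat\theta^*,\theta)\le\sum_jN_j+C\sum_{j\le x}V_j+C\sum_{j>x}W_j\le2n^{-r}\Delta_n+CV_x .
\]
As $V_x=n^{-2sr/(2s+\gamma)}L^{d\kappa}$ and $L^d\le r\log n$, this is \eqref{sharp}.

Under (A2), the last term of \eqref{sharp} is at most $2Q_2n^{-r}$. For $p\ge2$ we have $\kappa=0$. For $p<2$, (ii) gives $(2/p-1)\gamma<2s\le2sr$, so $\kappa<2sr/(2s+\gamma)$. This proves \eqref{rates}. \qed

\section{Proof of Lemma \ref{lem}}\label{plem}
By definition, $(1-c)\|u\|^2\le t^2$, with equality whenever $c>0$. Since $cu-v=cw-(1-c)v$, expanding the squares gives
\begin{align*}
\|cu-v\|^2&=(1-c)\|v\|^2+c\|w\|^2-c(1-c)\|v+w\|^2\\
&=(1-c)\|v\|^2+c\left(\|w\|^2-t^2\right)\ \le\ \|v\|^2+\left(\|w\|^2-t^2\right)_+ .
\end{align*}
Since also $cu-v=w-(1-c)u$ and $\|(1-c)u\|^2\le t^2$,
\[
\|cu-v\|^2\le2\|w\|^2+2t^2=4t^2+2\left(\|w\|^2-t^2\right).
\]
The smaller of these two bounds gives the lemma. \qed

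\section{Proof of Proposition \ref{gauss}}
Let $m=L^d$ and $\tau=(1-1/\lambda_0)/2$. For a given block, put $X=Z_{j,\ell,\bK}/(\sigma^22^{\delta j})$. Diagonalizing the covariance shows that $X$ is distributed as a sum of at most $m$ independent $\chi^2_1$ variables with weights in $[0,1]$. Thus $\E(e^{\tau X})\le(1-2\tau)^{-m/2}=\lambda_0^{m/2}$. Using $a_+\le e^{\tau a}/\tau$ for real $a$, we get
\[
\E\left[(X-\lambda_0m)_+\right]\le\tau^{-1}e^{-m(\lambda_0-1-\log\lambda_0)/2}=\tau^{-1}e^{-m}.
\]
Since $\lambda_*\ge\lambda_0\sigma^2$, summing over the blocks gives
\[
\Delta_n\le Ce^{-m}\sum_{j\le J_*}2^{j\gamma}\le Cn^re^{-L^d}=n^{o(1)},
\]
because $L^d\sim r\log n$. The last term of \eqref{sharp} is then at most $n^{-r+o(1)}$. It is absorbed by the first term, since $2s/(2s+\gamma)<1$. \qed

\end{document}
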